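\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cube}{[0,1]^3}
\newcommand{\dg}[1]{\mathtt{#1}}

\title{A short proof of heterogeneous chaos for piecewise linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map is hetero-chaotic if it has a dense trajectory and two dense sets of hyperbolic periodic points with different numbers of unstable directions. Saiki, Takahasi and Yorke established this property for two piecewise linear maps, one on the square and one on the cube. We give a short proof of their theorem that uses only expansions in bases $2$ and $3$. It rests on two facts. An explicit word in the ternary digits of the first coordinate steers a trajectory into any given open set, whatever the other coordinates are. Every word can be completed to a periodic orbit of either unstable dimension. The argument also identifies all the dense trajectories.
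\end{abstract}

\section{Introduction}
Follow a small ball along a chaotic trajectory. In one part of the space it may be drawn out into a needle, and in another it may be flattened into a sheet. The number of unstable directions of a periodic orbit then depends on how the orbit divides its time between the two parts. When orbits of both kinds pass arbitrarily close to every point, the chaos is called heterogeneous.

Piecewise linear models of this behavior were proposed by Saiki, Sanju\'an and Yorke \cite{SSY}. Saiki, Takahasi and Yorke \cite{STY} proved that two such maps are hetero-chaotic. Their proof selects points whose past and future favor expansion in the middle direction, chooses special times along their trajectories, and builds boxes, called bricks, that contain 2-unstable periodic points. The construction is repeated for the inverse map to get 1-unstable points, and infinitely many bricks are chained together to get a dense trajectory.

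Later work has been largely symbolic. Takahasi and Yamamoto \cite{TY}, and also Bruin and Petti \cite{BP}, showed that such maps are coded by the Dyck shift of Krieger \cite{K}. Bruin and Petti gave a short argument for a dense trajectory and dense periodic points, but the periodic points it produces are not hyperbolic. Takahasi \cite{T} proved that the hyperbolic periodic points of each unstable dimension equidistribute with respect to a measure of full support. This is stronger than density, and the proof uses Krieger's measures of maximal entropy, a count of periodic points and large deviations. See \cite{STYY} for a survey.

Our aim is to obtain the full theorem of \cite{STY} directly from the formula for the map. The proof is contained in Sec.~\ref{sec:main} and uses no result from the papers above.

\subsection{Hetero-chaos}\label{sec:def}
We use the terminology of \cite{STY}. Let $M$ be the square or the cube, and let $F\colon M\to M$ be piecewise differentiable. Suppose that $F^N(p)=p$ for some $N\ge1$ and that $F^N$ is differentiable at $p$. The periodic point $p$ is {\bf hyperbolic} if $DF^N(p)$ has no eigenvalue of modulus $1$. It is {\bf $k$-unstable} if exactly $k$ eigenvalues, counted with multiplicity, have modulus greater than $1$. The map $F$ is {\bf hetero-chaotic} if
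\begin{itemize}
\item[(a)] the $k$-unstable hyperbolic periodic points are dense in $M$ for at least two values of $k$, and
\item[(b)] some trajectory $(F^n(p))_{n\ge0}$ is dense in $M$.
\end{itemize}
The definition in \cite{STY} also asks that $M$ be closed and uncountable, which is clear here.

\subsection{The hetero-chaos baker maps}
Let $\tau(x)=3x \bmod 1$ for $0\le x<1$, and let $\tau(1)=1$. The {\bf 3D-HC map} $F\colon\cube\to\cube$ is
\begin{equation}\label{eq:F}
F(x,y,z)=
\begin{cases}
\left(\tau(x),\ \frac23y,\ \frac12z\right)
 &\text{on } A=[0,\frac13)\times[0,1]\times[0,1],\\[3pt]
\left(\tau(x),\ \frac23y,\ \frac12+\frac12z\right)
 &\text{on } D=[\frac13,\frac23)\times[0,1]\times[0,1],\\[3pt]
\left(\tau(x),\ \frac23+\frac16y,\ 2z\right)
 &\text{on } B=[\frac23,1]\times[0,1]\times[0,\frac12),\\[3pt]
\left(\tau(x),\ \frac56+\frac16y,\ 2z-1\right)
 &\text{on } C=[\frac23,1]\times[0,1]\times[\frac12,1].
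\end{cases}
\end{equation}
The boxes $A,B,C,D$ are its {\bf symbol sets}. The $X$ and $Z$ coordinates of the image do not depend on $y$. So, with $\pi(x,y,z)=(x,z)$, the equation $F_{\rm 2D}\circ\pi=\pi\circ F$ defines a map $F_{\rm 2D}$ of the square, the {\bf 2D-HC map}.

\subsection{Heterogeneous chaos}

\begin{theorem}[{\cite[Theorem~1.1]{STY}}]\label{thm:main}
Both $F$ and $F_{\rm 2D}$ are hetero-chaotic. Each has a dense trajectory, a dense set of 1-unstable hyperbolic periodic points, and a dense set of 2-unstable hyperbolic periodic points.
\end{theorem}

The apparent obstacle is that the four symbol sets cannot be visited in an arbitrary order. The ternary digits of $x$, however, can be prescribed freely, and we read them as instructions for editing the binary digits of $z$. One finite word of instructions sends \emph{every} $(y,z)$ close to a given target (Prop.~\ref{prop:steer}). This gives a dense trajectory at once. It also means that we need not look for periodic points near the target. We may start them wherever it is convenient, and we start all of them on the plane $z=\frac13$. There the instructions $\dg{10}$ and $\dg{22}$ both leave $z$ unchanged, the first with derivative $\frac14$ and the second with derivative $4$. Repeating one or the other selects the unstable dimension (Prop.~\ref{prop:close}). Thus one construction gives both kinds of periodic points. It needs no bricks, no choice of special times, no passage to the inverse map, and no description of the admissible itineraries.

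Several of the ingredients are familiar. Reading a piecewise linear map as a machine that acts on digits is the viewpoint of Moore \cite{Mo}. The stack used below is the one behind the Dyck coding in \cite{BP,TY}, and using three digits in place of four symbols corresponds to Krieger's device of forgetting the types of closing brackets \cite{K}. Obtaining a dense orbit from a sequence that contains every word is the idea of the deterministic chaos game; see \cite{BL,DM}. Fixing the unstable dimension by a long stay near a suitable periodic orbit is standard for heterodimensional cycles; see \cite{ABCDW}. What we add is the reduction of Thm.~\ref{thm:main} to the explicit words \eqref{eq:u} and \eqref{eq:w}.

\subsection{Dense trajectories and ergodicity}
The proof tells us exactly which trajectories are dense.

\begin{theorem}\label{thm:dense}
For $F$ and for $F_{\rm 2D}$, a point has a dense trajectory if and only if its first coordinate has a dense trajectory under $\tau$.
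\end{theorem}

The other two theorems of \cite{STY} can also be read off from the digits. They play no part in the proof of Thm.~\ref{thm:main}, and we include them for completeness. A pair of points is {\bf scrambled} if the distance between their $n$-th iterates has lower limit $0$ and upper limit equal to the diameter of the space.

\begin{theorem}[\cite{STY}]\label{thm:ergodic}
For $F$ and for $F_{\rm 2D}$, the following hold with respect to Lebesgue measure.
\begin{itemize}
\item[\rm(a)] For each continuous real function, the trajectory averages converge almost everywhere to a constant.
\item[\rm(b)] The scrambled pairs have full measure.
\end{itemize}
\end{theorem}

Thms.~\ref{thm:dense} and \ref{thm:ergodic} are proved in Sec.~\ref{sec:further}.

\section{Proving heterogeneous chaos}\label{sec:main}
In Sec.~\ref{sec:digits} we rewrite $F$ in terms of digits. In Sec.~\ref{sec:steer} we find a word that leads to a given target, and in Sec.~\ref{sec:close} we complete any word to a periodic orbit. Thm.~\ref{thm:main} follows in Sec.~\ref{sec:finish}.

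\subsection{Recipes and stacks}\label{sec:digits}
We work in the dense subset
\[
\Omega=[0,1)\times[0,1]\times[0,1)
\]
of the cube. By \eqref{eq:F}, $F$ maps $\Omega\cap(A\cup D)$ onto $\Omega\cap\{y\le\frac23\}$ and $\Omega\cap(B\cup C)$ onto $\Omega\cap\{y\ge\frac23\}$. Hence $F(\Omega)=\Omega$.

For $p=(x,y,z)\in\Omega$ write
\[
x=0.a_1a_2\cdots\ \text{ in base }3,\qquad z=0.b_1b_2\cdots\ \text{ in base }2,
\]
taking the expansion that ends in zeros when there is a choice. We call $a_1a_2\cdots$ the {\bf recipe} of $p$ and $b_1b_2\cdots$ its {\bf stack}. The digits $a_1$ and $b_1$ determine the symbol set containing $p$, and \eqref{eq:F} says that $F$ does the following:
\begin{itemize}
\item[$\circ$] if $a_1$ is $\dg0$ or $\dg1$, it moves $a_1$ from the front of the recipe to the front of the stack;
\item[$\circ$] if $a_1$ is $\dg2$, it deletes $a_1$ from the recipe and $b_1$ from the stack;
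\item[$\circ$] it applies to $y$ an affine map of $[0,1]$ into itself, of slope $\frac23$ or $\frac16$, determined by the symbol set.
\end{itemize}
A {\bf word} is a finite string of the digits $\dg0,\dg1,\dg2$. We write $(w)^m$ for $m$ copies of the word $w$ in a row, and $\|\cdot\|$ for the maximum norm.

\subsection{Steering a trajectory to a target}\label{sec:steer}

\begin{proposition}[Steering]\label{prop:steer}
Let $r\in\Omega$ and $n\ge1$. There is a word $u$ of length $4n$ such that
\[
\|F^{3n}(p)-r\|\le(2/3)^n
\]
for every $p\in\Omega$ whose recipe begins with $u$.
\end{proposition}

\begin{proof}
Say that two points of $\Omega$ {\bf agree to order $m$} if their recipes have the same first $m$ digits and so do their stacks. If $m\ge1$, two such points lie in the same symbol set. Their images therefore agree to order $m-1$, and the distance between their $Y$ coordinates is multiplied by at most $\frac23$. Applying this $n$ times, we see that if $q$ and $q'$ agree to order $2n$, then
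\begin{equation}\label{eq:near}
\|F^n(q')-F^n(q)\|\le\max\{3^{-n},\,(2/3)^n,\,2^{-n}\}=(2/3)^n.
\end{equation}

Since $F(\Omega)=\Omega$, there is $q\in\Omega$ with $F^n(q)=r$. Let $a_1a_2\cdots$ be its recipe and $b_1b_2\cdots$ its stack, and set
\begin{equation}\label{eq:u}
u=b_{2n}\cdots b_2b_1\,a_1a_2\cdots a_{2n}.
\end{equation}
If the recipe of $p$ begins with $u$, the first $2n$ iterations move $b_{2n},\ldots,b_1$ in turn to the front of the stack. So $q'=F^{2n}(p)$ agrees with $q$ to order $2n$, and \eqref{eq:near} is the required bound.
\end{proof}

\subsection{Completing a word to a hyperbolic periodic orbit}\label{sec:close}

\begin{proposition}[Closing]\label{prop:close}
Let $u$ be a word and let $k\in\{1,2\}$. There is a point $p\in\Omega$ whose recipe begins with $u$, such that $p$ and $\pi(p)$ are $k$-unstable hyperbolic periodic points of $F$ and $F_{\rm 2D}$, respectively.
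\end{proposition}

\begin{proof}
By lengthening $u$ we may assume that it contains both $\dg0$ and $\dg2$. Start from the stack $\dg{010101}\cdots$, that is, from $z=\frac13$, and carry out the instructions in $u$. Each step adds or deletes one digit at the front, so the resulting stack consists of some $m\ge0$ digits followed by $\dg{010101}\cdots$. Hence the word $v=u(\dg2)^m$ returns $z=\frac13$ to itself. So do the words $\dg{10}$ and $\dg{22}$, and therefore so does
\begin{equation}\label{eq:w}
w=\begin{cases}
v(\dg{10})^\ell&\text{if }k=1,\\
v(\dg{22})^\ell&\text{if }k=2,
\end{cases}
\end{equation}
where $\ell$ is the length of $v$.

Let $N=3\ell$ be the length of $w$, and let $x=0.www\cdots$ in base $3$. This is an allowed expansion because $w$ contains $\dg0$. The symbol sets visited by $(x,y,\frac13)$ do not depend on $y$, so
\[
F^N(x,y,\tfrac13)=(x,h(y),\tfrac13)\quad\text{for all }y\in[0,1],
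\]
where $h\colon[0,1]\to[0,1]$ is affine with slope $\lambda\in(0,1)$. Let $y$ be the fixed point of $h$. Then $p=(x,y,\frac13)$ satisfies $F^N(p)=p$.

We check that the orbit of $p$, which lies in $\Omega$, avoids the faces of the symbol sets. No recipe or stack on the orbit ends in zeros, so the $X$ coordinate is never $0,\frac13,\frac23$ and the $Z$ coordinate is never $0,\frac12$. The $Y$ coordinate can equal $0$ only if it was $0$ one step earlier and that step read $\dg0$ or $\dg1$. It can equal $1$ only if it was $1$ one step earlier and that step read $\dg2$. Going backward around the orbit rules out both values, since $w$ contains both $\dg2$ and $\dg0$.

Thus $F^N$ is affine near $p$ and $F_{\rm 2D}^N$ is affine near $\pi(p)$, with Jacobian matrices
\[
\operatorname{diag}(3^N,\lambda,\chi)\quad\text{and}\quad\operatorname{diag}(3^N,\chi).
\]
Here $\chi$ has a factor $2$ for each $\dg2$ in $w$ and a factor $\frac12$ for each other digit. The word $v$ contributes a number between $2^{-\ell}$ and $2^\ell$. The rest of $w$ contributes $4^{-\ell}$ if $k=1$ and $4^\ell$ if $k=2$. So $0<\chi<1$ if $k=1$, and $\chi>1$ if $k=2$.
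\end{proof}

\subsection{Density of periodic points and a dense trajectory}\label{sec:finish}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $U\subset\cube$ be non-empty and open. Apply Prop.~\ref{prop:steer} with $r\in U\cap\Omega$ and $n$ large. Since $F$ shifts the recipe by one digit, the resulting word $u$ has the following property:
\begin{equation}\label{eq:visit}
\text{if the recipe of $p\in\Omega$ contains $u$, then the trajectory of $p$ enters $U$.}
\end{equation}
For $k=1$ and for $k=2$, the $k$-unstable hyperbolic periodic orbit given by Prop.~\ref{prop:close} therefore has a point in $U$. Also, a point whose recipe lists all words one after another enters every such $U$, so its trajectory is dense. This proves the theorem for $F$.

The projection $\pi$ carries dense sets to dense sets and trajectories of $F$ to trajectories of $F_{\rm 2D}$. By Prop.~\ref{prop:close}, it carries the periodic orbits just found to hyperbolic periodic orbits of the same unstable dimension. This proves the theorem for $F_{\rm 2D}$.
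\end{proof}

\begin{remark}
The construction can be followed by hand. The word $v=\dg{02}$ fixes $z=\frac13$ with derivative $1$, so a single copy of $\dg{10}$ or $\dg{22}$ already decides the unstable dimension. The words $\dg{0210}$ and $\dg{0222}$ give the points $(\frac{21}{80},\frac{24}{77},\frac13)$ and $(\frac{13}{40},\frac{312}{323},\frac13)$ of period $4$. Their eigenvalues are $81,\frac4{81},\frac14$ and $81,\frac1{324},4$.
\end{remark}

\section{Further properties}\label{sec:further}
We prove Thm.~\ref{thm:dense} in Sec.~\ref{sec:all}, and the two parts of Thm.~\ref{thm:ergodic} in Secs.~\ref{sec:erg} and \ref{sec:scr}.

\subsection{All the dense trajectories}\label{sec:all}

\begin{proof}[Proof of Thm.~\ref{thm:dense}]
A dense trajectory of $F$ or $F_{\rm 2D}$ projects to a dense trajectory of $\tau$. Conversely, suppose that $x$ has a dense trajectory under $\tau$, and let $y,z\in[0,1]$. Then $x<1$ and the ternary expansion of $x$ contains every word. It contains each word infinitely often, because it contains arbitrarily long repetitions of that word. Once the first $\dg0$ has been read, the iterate of $(x,y,z)$ has $Z$ coordinate at most $\frac12$, and so lies in $\Omega$. Its recipe still contains every word, so the trajectory is dense by \eqref{eq:visit}. Applying $\pi$ gives the statement for $F_{\rm 2D}$.
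\end{proof}

\subsection{Ergodicity}\label{sec:erg}
Here we keep the idea of \cite{STY}, which is that points with the same typical first coordinate approach each other. Recall that under Lebesgue measure the ternary digits are independent and uniformly distributed. In particular $\tau$ is ergodic.

\begin{proof}[Proof of Thm.~\ref{thm:ergodic}(a)]
Let $S_n(x)$ be the number of digits $\dg0,\dg1$ minus the number of digits $\dg2$ among the first $n$ ternary digits of $x$. The set $G=\{x\in[0,1)\colon S_n(x)\to\infty\}$ satisfies $\tau(G)\subset G$, and has full measure by the strong law of large numbers.

Let $p,p'\in\Omega$ have the same first coordinate $x\in G$. The common initial segment of their stacks gains a digit when $\dg0$ or $\dg1$ is read, and loses at most one digit when $\dg2$ is read. After $n$ steps its length is at least $S_n(x)$, so the distance between the $Z$ coordinates tends to $0$. Moreover, $F^n(p)$ and $F^n(p')$ lie in the same symbol set for all large $n$, so the distance between the $Y$ coordinates tends to $0$ as well.

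For a continuous $\phi\colon\cube\to\mathbb R$, put
\[
\bar\phi=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\phi\circ F^i
\quad\text{and}\quad \psi(x)=\bar\phi(x,0,0).
\]
By the uniform continuity of $\phi$, we have $\bar\phi(x,y,z)=\psi(x)$ whenever $(x,y,z)\in\Omega$ and $x\in G$. Since $\bar\phi\circ F=\bar\phi$, it follows that $\psi\circ\tau=\psi$ on $G$. As $\tau$ is ergodic, $\psi$ and hence $\bar\phi$ are constant almost everywhere. The map $F$ preserves volume, because its four branches have determinant $1$ and their images have disjoint interiors. By Birkhoff's ergodic theorem, the upper limit is therefore a limit almost everywhere. For $F_{\rm 2D}$, apply this result to functions that do not depend on $y$.
\end{proof}

\subsection{Scrambled pairs}\label{sec:scr}

\begin{proof}[Proof of Thm.~\ref{thm:ergodic}(b)]
By the independence of the digits, almost every $(p,p')\in\Omega\times\Omega$ has the following property. For any words $u,u'$ of equal length, there are infinitely many $i$ for which the recipes of $F^i(p)$ and $F^i(p')$ begin with $u$ and $u'$, respectively. The length $4n$ and the time $3n$ in Prop.~\ref{prop:steer} do not depend on the target. So every point of $\Omega\times\Omega$, and hence every point of $\cube\times\cube$, is a limit point of the sequence $(F^i(p),F^i(p'))$. Taking a pair of equal points and a pair of opposite corners shows that both $(p,p')$ and $(\pi(p),\pi(p'))$ are scrambled.
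\end{proof}

\end{document}
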